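\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\f}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\pvar}{\mathbb P}
\newcommand{\refbox}{{[*]}}
\newcommand{\refdia}{{\langle *\rangle}}
\newcommand{\can}[1]{\llbracket #1\rrbracket}
\newcommand{\wK}{\mathsf{wK4}}
\newcommand{\mul}[1]{\mu\text{-}#1^{\cL}}
\newcommand{\runin}[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}

\title{The Topological Mu-Calculus:\\ a short proof of completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baltag, Bezhanishvili and Fern\'andez-Duque that the $\mu$-calculus of the Cantor derivative is complete, decidable and has the finite model property. The proof covers all natural fragments and all canonical cofinal subframe logics over $\wK$, as well as $T_0$ and $T_D$ spaces. It rests on one Truth Lemma, about substitutions that are arbitrary on a cluster of the canonical frame but fixed strictly above it. Over arbitrary spaces, it also lowers the bound on model size from a tower of exponentials to $2^{O(n\log n)}$.
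\end{abstract}

\section{Introduction}

Kozen's axiomatization of the modal $\mu$-calculus \cite{Kozen} consists of one axiom and one rule for fixed points. Its completeness over all Kripke frames is a deep theorem of Walukiewicz \cite{Wal}. The same language can be read in a topological space, where, following McKinsey and Tarski \cite{MT}, the diamond forms the set of limit points. Without fixed points the resulting logic is $\wK$, the logic of weakly transitive frames \cite{Esakia}. With them, one can define notions such as the perfect core of a space.

Baltag, Bezhanishvili and Fern\'andez-Duque \cite{BBF,BBFj} proved that Kozen's axiom and rule, added to $\wK$, are complete for this semantics, and that the logic has the finite model property (FMP). They pass to the submodel of \emph{final} theories in the canonical model, as Fine \cite{Fine} did for transitive logics. They introduce a strengthened bisimilarity on this submodel, count its classes by induction on depth, and deduce that fixed points are reached at finite stages. Their Truth Lemma is then proved for parameters that are locally invariant under this bisimilarity, simultaneously with a statement about the finite approximants.

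Our aim is to show that all of these intermediate steps can be dropped. When a formula is evaluated in a cluster, the bound variables need to vary only \emph{inside that cluster}. Strictly above it, each can be frozen at the fixed point that it names. With this as the induction hypothesis, the modal case needs witnesses for just one finite list of formulas. The fixed-point case becomes two applications of coinduction, one in the model and one in the proof system. Finiteness comes from selecting finitely many clusters at the outset.

Several ingredients are borrowed. Final theories are due to Fine. Their use for fixed points, the local form of the Induction Rule, and the idea of applying it to a formula patched together along a final cluster come from \cite{BBF}. Valuations frozen outside a cluster occur in work of Fern\'andez-Duque and Papafilippou \cite{FP} on expressivity. What we add is the observation that freezing can be done in the canonical frame, where it makes the rest of the machinery unnecessary. We assume only textbook facts on canonical frames and fixed points, and the known soundness of two modal axioms in Section~\ref{sec:top}.

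\runin{The structure of this paper.} Sections~\ref{sec:spaces} and~\ref{sec:mu} fix the setting and state the main theorem. Section~\ref{sec:maps} collects three standard facts about morphisms, and Section~\ref{sec:proof} contains the proof. Sections~\ref{sec:cof} and~\ref{sec:top} treat cofinal subframe logics and separation axioms. Section~\ref{sec:concl} compares the argument with earlier ones.

\section{Derivative spaces}\label{sec:spaces}

\begin{definition}
A \emph{derivative space} is a set $X$ with an operator $d$ on its subsets such that $d\varnothing=\varnothing$, $d(Y\cup Z)=dY\cup dZ$ and $ddY\subseteq Y\cup dY$.
\end{definition}

A topological space is regarded as a derivative space by letting $dY$ be the set of limit points of $Y$. A frame $(W,\to)$ is \emph{weakly transitive} if the reflexive closure $\to^*$ of $\to$ is transitive. It is a derivative space with $dY=\{w: w\to v\text{ for some }v\in Y\}$. All our frames are weakly transitive, and we read $w\to v$ as ``$w$ sees $v$''.

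An \emph{upset} is a set containing all successors of its points. In an irreflexive frame the upsets form an Alexandroff topology, in which $\{v:w\to^*v\}$ is the least neighborhood of $w$. The limit point operator of this topology is therefore the $d$ of the frame.

\runin{Clusters.} The \emph{clusters} of a frame are the equivalence classes of the preorder $\to^*$. Distinct points of a cluster see each other. For a cluster $C$, let $C^+$ be the set of points outside $C$ that are seen from $C$. These are the points \emph{strictly above} $C$. Both $C^+$ and $C\cup C^+$ are upsets, and every point of $C$ sees every point of $C^+$.

We say that $Y\subseteq Z$ holds \emph{on $K$} if $Y\cap K\subseteq Z\cap K$, and likewise for $Y=Z$.

\section{The calculus and the main result}\label{sec:mu}

\noindent\textbf{Syntax.} Over a countably infinite set $\pvar$ of variables, the language $\cL_\mu$ is given by
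\[\f::=\top\mid x\mid\neg\f\mid\f\wedge\f\mid\Diamond\f\mid\nu x.\f,\]
where in $\nu x.\f$ each free occurrence of $x$ in $\f$ lies under an even number of negations. We identify formulas that differ in the names of bound variables, and substitution avoids capture. Besides the usual abbreviations we use $\refdia\f:=\f\vee\Diamond\f$ and $\refbox\f:=\f\wedge\Box\f$.

A \emph{natural sublanguage} is a set $\cL\subseteq\cL_\mu$ that contains $\top$ and is closed under $\neg$, $\wedge$, $\Diamond$, subformulas, and substitution of its members for free variables.\footnote{Closure under subformulas is not listed in the definition in \cite{BBF}, but the proof there uses it, and it cannot be omitted. In the language generated from the variables and $\nu x.\nu y.(x\wedge y)$ by $\neg,\wedge,\Diamond$, neither fixed-point principle has an instance, so this valid formula is unprovable.}

\runin{Semantics.} Given a derivative space and a valuation $V\colon\pvar\to\mathcal P(X)$, the truth set $\|\f\|_V$ is defined by the Boolean clauses and
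\begin{align*}
\|\Diamond\f\|_V&=d\|\f\|_V,\\
\|\nu x.\theta\|_V&=\textstyle\bigcup\{Y: Y\subseteq\|\theta\|_{V[x:=Y]}\}.
\end{align*}
By the Knaster--Tarski theorem, the last set is the greatest fixed point of the monotone map $Y\mapsto\|\theta\|_{V[x:=Y]}$.

\begin{definition}
Let $\Lambda\supseteq\wK=\mathsf K+(\Diamond\Diamond p\Rightarrow p\vee\Diamond p)$ be a normal modal logic and $\cL$ a natural sublanguage. The logic $\mul\Lambda$ has as axioms the substitution instances of theorems of $\Lambda$, and as rules modus ponens and necessitation, together with:
\begin{itemize}
\item \textbf{Fixed Point Axiom}: $\nu x.\theta\Rightarrow\theta(\nu x.\theta)$;
\item \textbf{Induction Rule}: from $\eta\Rightarrow\theta(\eta)$ infer $\eta\Rightarrow\nu x.\theta$.
\end{itemize}
All formulas in a derivation must belong to $\cL$.
\end{definition}

By the semantics of $\nu$, this logic is sound for every derivative space that validates $\Lambda$. All derivative spaces validate $\wK$. The following is the main theorem of \cite{BBF}, with a better bound.

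\begin{thm}[Completeness, FMP and Decidability]\label{main}
Let $\cL$ be a natural sublanguage. Every $\mul\wK$-consistent formula of length $n$ is satisfied in an irreflexive weakly transitive frame with at most $2^{n+1}n!$ points.

Hence $\mul\wK$ is sound and weakly complete, and has the strong FMP, for each of the following classes: weakly transitive frames, Alexandroff spaces, topological spaces, and derivative spaces. Its satisfiability problem is decidable.
\end{thm}

\section{Truth-preserving maps}\label{sec:maps}

A map $\pi\colon X\to X'$ between derivative spaces is a \emph{d-morphism} if $\pi^{-1}d'Y=d\pi^{-1}Y$ for all $Y\subseteq X'$. For frames, this says that $\pi$ maps the successors of each $w$ onto the successors of $\pi w$. The inclusion of an upset is an example.

\begin{lemma}[Invariance]\label{inv}
If $\pi$ is a d-morphism and $V(y)=\pi^{-1}V'(y)$ for all $y$ free in $\f$, then $\|\f\|_V=\pi^{-1}\|\f\|_{V'}$. In particular, if $\pi$ is onto, formulas satisfiable in $X'$ are satisfiable in $X$, and formulas valid in $X$ are valid in $X'$.
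\end{lemma}

\begin{proof}
Induct on $\f$. The map $\pi^{-1}$ commutes with complements, arbitrary intersections and the derivative. For $\nu x.\theta$, it therefore carries each transfinite approximant $Y_\xi=\bigcap_{\zeta<\xi}\|\theta\|_{V'[x:=Y_\zeta]}$ to the corresponding one in $X$. The greatest fixed point is the intersection of these approximants.
\end{proof}

An equivalence relation $\approx$ on a frame is a \emph{bisimulation} if $w\approx w'\to v'$ implies $w\to v\approx v'$ for some $v$. Give the quotient the image of the relation $\to$. The projection then maps successors onto successors. Paths in the quotient thus lift, so it is weakly transitive, and the projection is a d-morphism.

\begin{lemma}[Collapsing clusters]\label{collapse}
Given a frame, a valuation $V$ and $P\subseteq\pvar$, let $w\approx w'$ mean that $w,w'$ lie in the same cluster and satisfy the same variables of $P$. Then $\approx$ is a bisimulation. If the free variables of $\f$ lie in $P$, then $\|\f\|_V$ is a union of $\approx$-classes, and these classes satisfy $\f$ in the quotient.
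\end{lemma}

\begin{proof}
Let $w\approx w'\to v'$. As $w\to^*w'$, either $w\to v'$, and we take $v=v'$, or else $v'=w\neq w'$, and we take $v=w'$. The rest follows from Lemma~\ref{inv}.
\end{proof}

\begin{lemma}[Removing loops]\label{loops}
Every frame with $N$ points is a d-morphic image of an irreflexive one with at most $2N$ points.
\end{lemma}

\begin{proof}
Take two copies of each reflexive point and one of each irreflexive point, and let $\pi$ be the projection. Put $a\to b$ iff $a\neq b$ and $\pi a\to^*\pi b$. This relation is irreflexive and weakly transitive. If $a\to b$ then $\pi a\to\pi b$, since only reflexive points have two copies. If $\pi a\to v$, then $v$ has a copy other than $a$, and $a$ sees it.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $\Lambda\supseteq\wK$, a natural sublanguage $\cL$, and a $\mul\Lambda$-consistent formula $\f_0$ of length $n$. In this section all formulas belong to $\cL$.

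\runin{Plan of the Proof.} We first express the two fixed-point principles as facts about subsets of the canonical frame, and localize them to upsets. Next we select finitely many final clusters. The Truth Lemma shows that they form a model of $\f_0$, which Lemma~\ref{collapse} makes finite.

\runin{Canonical Frame.} Let $\Omega$ be the set of \emph{theories}, that is, maximal consistent subsets of $\cL$. Put $T\to S$ iff $\Diamond\alpha\in T$ for all $\alpha\in S$, and $\widehat\alpha=\{T\in\Omega:\alpha\in T\}$. The following standard facts involve no reasoning about fixed points \cite[Chs.~4, 5]{BdRV}:
\begin{itemize}
\item $\alpha\mapsto\widehat\alpha$ commutes with the Boolean operations, $\widehat{\Diamond\alpha}=d\widehat\alpha$, and $\widehat\alpha\subseteq\widehat\beta$ iff $\alpha\Rightarrow\beta$ is provable;
\item the sets $\widehat\alpha$ form a clopen base of a compact Hausdorff topology, in which each set $\{S:T\to S\}$ is closed;
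\item $\Omega$ is weakly transitive, the axiom of $\wK$ being Sahlqvist.
\end{itemize}

A \emph{substitution} is a map $\sigma\colon\pvar\to\cL$. We write $\psi^\sigma$ for the result of applying it to the free variables of $\psi$, and put
\[\can\psi_\sigma:=\widehat{\psi^\sigma}.\]
With $\alpha=(\nu x.\theta)^\sigma$, the two fixed-point principles read
\begin{gather}
\widehat\alpha\subseteq\can\theta_{\sigma[x:=\alpha]},\tag{FP}\\
\text{if }\ \widehat\eta\subseteq\can\theta_{\sigma[x:=\eta]}\ \text{ then }\ \widehat\eta\subseteq\widehat\alpha.\tag{Ind}
\end{gather}
Two substitutions $\sigma,\tau$ \emph{agree on} $K\subseteq\Omega$ if $\can y_\sigma=\can y_\tau$ on $K$ for every variable $y$.

\begin{lemma}[Locality]\label{local}
Let $K\subseteq\Omega$ be an upset.
\begin{enumerate}
\item If $\sigma,\tau$ agree on $K$, then $\can\psi_\sigma=\can\psi_\tau$ on $K$.
\item If $\widehat\eta\subseteq\can\theta_{\sigma[x:=\eta]}$ on $K$, then $\widehat\eta\subseteq\can{\nu x.\theta}_\sigma$ on $K$.
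\end{enumerate}
\end{lemma}

\begin{proof}
First we derive 2) from 1) for $\theta$. Let $\delta=\refbox(\eta\Rightarrow\theta^{\sigma[x:=\eta]})$. Then $\widehat\delta$ is the largest upset on which $\widehat\eta\subseteq\can\theta_{\sigma[x:=\eta]}$, so $K\subseteq\widehat\delta$. By 1), applied to the upset $\widehat\delta$,
\[\widehat{\eta\wedge\delta}\subseteq\can\theta_{\sigma[x:=\eta]}\cap\widehat\delta\subseteq\can\theta_{\sigma[x:=\eta\wedge\delta]}.\]
Now (Ind) gives $\widehat{\eta\wedge\delta}\subseteq\can{\nu x.\theta}_\sigma$, and 2) follows.

We prove 1) by induction on $\psi$, for all $K,\sigma,\tau$. Variables and Booleans are immediate, and so is $\Diamond$, because $K$ is an upset. For $\psi=\nu x.\theta$, let $\alpha=\psi^\sigma$. By (FP) and the induction hypothesis, $\widehat\alpha\subseteq\can\theta_{\tau[x:=\alpha]}$ on $K$. So $\widehat\alpha\subseteq\can\psi_\tau$ on $K$, by 2) for $\theta$. The other inclusion is symmetric.
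\end{proof}

\runin{Final Clusters.} A cluster $C$ of $\Omega$ is \emph{$\rho$-final} if $\widehat\rho$ meets $C$ but not $C^+$. In that case $\refdia\rho$ belongs to all theories in $C$ and to none in $C^+$. A cluster is \emph{final} if it is $\rho$-final for some $\rho$.

\begin{lemma}[Fine's Lemma]\label{fine}
If $\rho\in T$, then $T\to^*S$ for some $S$ in a $\rho$-final cluster.
\end{lemma}

\begin{proof}
The sets $F_S=\{R\in\widehat\rho:S\to^*R\}$ are closed. As $S$ ranges over a nonempty $\to^*$-chain in $F_T$, they are nonempty and nested. By compactness they have a common point, which bounds the chain in $F_T$. Zorn's Lemma yields a maximal element of $F_T$, and its cluster is $\rho$-final.
\end{proof}

\runin{Selection.} Write $\f_0$ so that no variable is bound twice, or is both free and bound. Following Kozen \cite{Kozen}, we let each bound variable stand for its fixed point. That is, we define a substitution $\sigma_0$ by $\sigma_0(p)=p$ for $p$ free in $\f_0$, and
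\[\sigma_0(x)=(\nu x.\theta)^{\sigma_0}\quad\text{for each subformula $\nu x.\theta$ of $\f_0$}.\]
This is a recursion from outer to inner binders. All other variables are sent to $\top$. The set
\[\Sigma=\{\psi^{\sigma_0}:\psi\text{ a subformula of }\f_0\}\]
contains $\f_0$ and has at most $n$ elements.

\begin{definition}
A set $W\subseteq\Omega$ is \emph{adequate} if:
\begin{itemize}
\item[(A1)] it is a union of final clusters of $\Omega$;
\item[(A2)] it contains no infinite strictly ascending chain of clusters;
\item[(A3)] for every cluster $C\subseteq W$ and $\gamma\in\Sigma$, if $\widehat\gamma$ meets $C^+$ then it meets $C^+\cap W$.
\end{itemize}
Here and below, $C^+$ is computed in $\Omega$.
\end{definition}

\begin{lemma}[Selection Lemma]\label{select}
Some adequate set meets $\widehat{\f_0}$ and consists of at most $n!$ clusters.
\end{lemma}

\begin{proof}
The \emph{rank} of a cluster $C$ is the number of $\gamma\in\Sigma$ such that $\widehat\gamma$ meets $C^+$. For each such $\gamma$, use Lemma~\ref{fine} to choose a $\gamma$-final cluster $D\subseteq C^+$, and call it a \emph{child} of $C$. It has smaller rank, since $D^+\subseteq C^+$ and $\widehat\gamma$ misses $D^+$. By induction, a cluster of rank $r$ has at most $1+r\cdot r!\leq(r+1)!$ descendants, itself included. As $\f_0$ is consistent, there is a $\f_0$-final cluster, and its rank is less than $n$. Take the union of its descendants.
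\end{proof}

\runin{Truth in an adequate set.} We regard an adequate set $W$ as a subframe of $\Omega$. Let $\|\psi\|_\sigma$ denote the truth set of $\psi$ in $W$ under the valuation $y\mapsto\can y_\sigma\cap W$.

\begin{lemma}[Truth Lemma]\label{truth}
Let $W$ be adequate, let $C\subseteq W$ be a cluster, and let $\sigma$ agree with $\sigma_0$ on $C^+$. Then $\|\psi\|_\sigma=\can\psi_\sigma$ on $C$, for every subformula $\psi$ of $\f_0$.
\end{lemma}

\begin{proof}
By (A2), we may assume the lemma for all clusters of $W$ strictly above $C$. By Lemma~\ref{inv}, deleting the points of $W$ outside the upset $C\cup C^+$ affects no truth value at the remaining points. So we may also assume $W\subseteq C\cup C^+$.

Call $\sigma$ \emph{good} if it agrees with $\sigma_0$ on $C^+$. For good $\sigma$ and any subformula $\psi$ of $\f_0$, we have
\begin{align}
\can\psi_\sigma&=\can\psi_{\sigma_0}&&\text{on }C^+,\label{frozen}\\
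\|\psi\|_\sigma&=\can\psi_\sigma&&\text{on }C^+\cap W.\label{above}
\end{align}
The first equation is Lemma~\ref{local}(1). The second is our assumption on the clusters $D\subseteq C^+\cap W$, which applies because $D^+\subseteq C^+$. We show by induction on $\psi$ that
\[\|\psi\|_\sigma=\can\psi_\sigma\cap W\quad\text{for all good }\sigma.\]
The cases of $\top$, variables and Booleans are immediate.

\smallskip
\emph{Case $\Diamond\psi$.} By \eqref{above}, we need only consider $T\in C$. By the induction hypothesis, it suffices to show that if $T$ sees some $S\in\can\psi_\sigma$, then it sees such a point in $W$. If $S\in C$, then $S\in W$ already. If $S\in C^+$, then \eqref{frozen} and (A3) provide a point of $\can\psi_\sigma$ in $C^+\cap W$, and $T$ sees it.

\smallskip
\emph{Case $\nu x.\theta$.} Put $\alpha=(\nu x.\theta)^\sigma$ and $B=\|\nu x.\theta\|_\sigma$, and write $\sigma_\eta$ for $\sigma[x:=\eta]$. We must show $B=\widehat\alpha\cap W$. By \eqref{frozen} and the definition of $\sigma_0$, we have $\widehat\alpha=\can x_{\sigma_0}$ on $C^+$. Hence, whenever $\widehat\eta=\widehat\alpha$ on $C^+$, the substitution $\sigma_\eta$ is good, and the induction hypothesis gives
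\begin{equation}\label{step}
\|\theta\|_{\sigma_\eta}=\can\theta_{\sigma_\eta}\cap W.
\end{equation}

First take $\eta=\alpha$. Then (FP) and \eqref{step} give $\widehat\alpha\cap W\subseteq\|\theta\|_{\sigma_\alpha}$. On the right, $x$ has the value $\widehat\alpha\cap W$, so $\widehat\alpha\cap W\subseteq B$ by the semantics of $\nu$.

For the converse, apply Lemma~\ref{collapse} with $P$ the finite set of free variables of $\nu x.\theta$. It shows that $B=\widehat\beta$ on $C$, for some Boolean combination $\beta$ of the formulas $\sigma(y)$, $y\in P$. Choose $\rho$ such that $C$ is $\rho$-final, and take
\[\eta=\alpha\vee(\beta\wedge\refdia\rho).\]
Then $\widehat\eta=\widehat\alpha$ on $C^+$. Moreover $\widehat\eta\cap W=B$: on $C$ by the inclusion just proved, and on $C^+\cap W$ by \eqref{above}. Since $B$ is a fixed point, \eqref{step} gives
\[\widehat\eta=B=\|\theta\|_{\sigma_\eta}=\can\theta_{\sigma_\eta}\quad\text{on }C.\]
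By (FP), and \eqref{frozen} for the good substitutions $\sigma_\alpha$ and $\sigma_\eta$,
\[\widehat\eta=\widehat\alpha\subseteq\can\theta_{\sigma_\alpha}=\can\theta_{\sigma_\eta}\quad\text{on }C^+.\]
Lemma~\ref{local}(2) now yields $\widehat\eta\subseteq\widehat\alpha$ on the upset $C\cup C^+$. Thus $B\subseteq\widehat\alpha$.
\end{proof}

Taking $\sigma=\sigma_0$ and $\psi=\f_0$, we obtain:

\begin{cor}\label{sat}
Every adequate set that meets $\widehat{\f_0}$ is a frame in which $\f_0$ is satisfiable.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda=\wK$. By Lemma~\ref{select} and Corollary~\ref{sat}, $\f_0$ is satisfied in a frame with at most $n!$ clusters. Lemma~\ref{collapse}, applied to the free variables of $\f_0$, reduces each cluster to at most $2^n$ points. Lemmas~\ref{loops} and~\ref{inv} then give an irreflexive model with at most $2^{n+1}n!$ points. Its frame belongs to all four classes in the theorem, and the logic is sound for each of them. To decide satisfiability, inspect all models up to this size.
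\end{proof}

\section{Extension to cofinal subframe logics}\label{sec:cof}

A subset $Y$ of a frame is \emph{cofinal} if for every $w$ seen from $Y$ there is $v\in Y$ with $w\to^*v$. A logic $\Lambda$ is \emph{canonical} if its canonical frame validates it. A canonical logic is \emph{cofinal subframe} if every cofinal subset of a $\Lambda$-frame is again a $\Lambda$-frame \cite{CZ}. The general form of the theorem of \cite{BBF} needs only a larger adequate set.

\begin{thm}\label{cof}
Let $\Lambda\supseteq\wK$ be a canonical cofinal subframe logic and $\cL$ a natural sublanguage. Then $\mul\Lambda$ is sound for $\Lambda$-frames, and every consistent formula of length $n$ is satisfied in a $\Lambda$-frame with at most $2^n(n!+3^{2^n})$ points.
\end{thm}

\begin{proof}
Soundness was noted in Section~\ref{sec:mu}. A substitution mapping $\pvar$ onto $\cL$ induces a homomorphism from the Lindenbaum algebra of $\Lambda$ onto that of $\mul\Lambda$. Dually, $\Omega$ is isomorphic to an upset of the canonical frame of $\Lambda$ \cite[Sec.~5.4]{BdRV}. So $\Omega$ is a $\Lambda$-frame.

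Add to the set of Lemma~\ref{select} all \emph{top} clusters, those with $C^+=\varnothing$. These are exactly the $\top$-final clusters, and the enlarged set is still adequate. By Corollary~\ref{sat} it carries a model of $\f_0$. By Lemma~\ref{fine} with $\rho=\top$ it is cofinal, hence a $\Lambda$-frame.

Collapse its clusters by Lemma~\ref{collapse}, with $P$ the set of free variables of $\f_0$. Each cluster now has at most $2^n$ points, distinguished by the variables of $P$ that they satisfy. As a model for $P$, a top cluster is determined up to isomorphism by recording, for each subset of $P$, whether it is realized by a reflexive point, by an irreflexive point, or not at all. So there are at most $3^{2^n}$ isomorphism types.

Identify points that correspond under isomorphisms between top clusters. This is a bisimulation respecting $P$, because top clusters are upsets. The quotient has the stated size, and by Lemma~\ref{inv} it validates $\Lambda$ and satisfies $\f_0$.
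\end{proof}

If $\Lambda$ is also finitely axiomatized, one can test whether a finite frame validates it, so $\mul\Lambda$ is decidable. This applies to all the logics named in \cite[Sec.~VII]{BBF}, among them $\mathsf{K4}$, $\mathsf{K4.3}$, $\mathsf{S4}$, $\mathsf{S4.1}$, $\mathsf{S4.2}$ and $\mathsf{S4.3}$.

\section{The cases of $T_0$ and $T_D$ spaces}\label{sec:top}

A space is $T_0$ if distinct points have distinct families of neighborhoods. It is $T_D$ if each singleton is the intersection of an open and a closed set. The logic $\mathsf{wK4T_0}$ adds to $\wK$ the axiom
\[p\wedge\Diamond(q\wedge\Diamond p)\Rightarrow\Diamond p\vee\Diamond(q\wedge\Diamond q).\]
It is valid in all $T_0$ spaces \cite{BEG}, and $\mathsf{K4}$ is valid in all $T_D$ spaces \cite{Esakia}. Both logics are Sahlqvist, hence canonical. The $\mathsf{wK4T_0}$-frames are those in which $w\to v\to w$ implies that $w$ or $v$ is reflexive, and the $\mathsf{K4}$-frames are the transitive ones. Both conditions pass to subframes, so Theorem~\ref{cof} applies. To obtain spaces, we use a variant of the construction in \cite[Sec.~VIII]{BBF}.

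\begin{lemma}\label{space}
Every frame $W$ is a d-morphic image of a topological space $X$, which is $T_0$ if $W$ is a $\mathsf{wK4T_0}$-frame, and $T_D$ if $W$ is transitive.
\end{lemma}

\begin{proof}
Let $X$ consist of a countably infinite fibre $X_w$ over each reflexive $w$ and a one-point fibre over each irreflexive $w$, with projection $\pi$. Call a subset of a fibre \emph{large} if it is nonempty and cofinite in that fibre. Declare $O$ open if $O\cap X_v$ is large whenever $a\in O$ and $\pi a\to v$. This is a topology, as the large subsets of a fibre form a filter. Points over reflexive worlds are closed. Preimages of upsets are open, in particular $N_a=\pi^{-1}\{v:\pi a\to^*v\}$.

If $\pi a\to v\in Y$, every open set containing $a$ meets $X_v$ in a large set. That set has a point other than $a$, since either $v\neq\pi a$ or $X_v$ is infinite. Hence $a\in d\pi^{-1}Y$. Conversely, if $a\in d\pi^{-1}Y$, some $b\in N_a\setminus\{a\}$ has $\pi b\in Y$. Then $\pi a\to\pi b$, since only reflexive worlds have more than one preimage. So $\pi$ is a d-morphism.

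Suppose distinct $a,b$ have the same neighborhoods. Neither is closed, so $\pi a$ and $\pi b$ are irreflexive and hence distinct. From $b\in N_a$ and $a\in N_b$ we get $\pi a\to\pi b\to\pi a$, which is impossible in a $\mathsf{wK4T_0}$-frame.

Finally, let $W$ be transitive. If $\{a\}$ is not closed, then $\pi a$ is irreflexive, so $N_a\setminus\{a\}=\pi^{-1}\{v:\pi a\to v\}$ is open. Thus $\{a\}$ is the difference of two open sets.
\end{proof}

Theorem~\ref{cof} and Lemmas~\ref{space} and~\ref{inv} give the remaining completeness results of \cite{BBF}.

\begin{thm}
For every natural sublanguage $\cL$, the logic $\mul{\mathsf{wK4T_0}}$ is sound and weakly complete for $T_0$ spaces, and $\mul{\mathsf{K4}}$ is sound and weakly complete for $T_D$ spaces.
\end{thm}

\section{Conclusion and comparison with earlier proofs}\label{sec:concl}

The closest argument is the original one. We compare with the text of \cite{BBF}; the journal version \cite{BBFj} also proceeds through the final submodel. The difference lies in the induction hypothesis. In \cite{BBF}, the substituted formulas must be locally invariant under $\Sigma$-bisimilarity, and this property has to be re-established for each new substitution and each approximant. Here they need only have prescribed values strictly above one cluster, and the two substitutions that we make have these values by construction.

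This removes three parts of the original proof. First, the inclusion $\widehat\alpha\cap W\subseteq B$ is a direct coinduction, so neither finite convergence nor a second assertion about approximants is needed. Second, the only definability required is that of a set inside a single cluster. Lemma~\ref{collapse} therefore replaces $\Sigma$-bisimilarity, its local version and the enumeration of its classes. That enumeration costs one exponential for each level of depth, which is the source of the tower in the original bound. Third, $\Sigma$ need not be closed under negation or $\refdia$, so the finiteness of the set of $\mathsf{S4}$ modalities plays no role.

Fern\'andez-Duque and Papafilippou \cite{FP} use frozen valuations to compare the root clusters of two finite Kripke models, treating least fixed points by approximants. They take the FMP from \cite{BBF} and do not consider derivability. For logics without fixed points, the FMP of subframe and cofinal subframe logics is due to Fine \cite{Fine} and Zakharyaschev \cite{Zak} over $\mathsf{K4}$, and to G.~Bezhanishvili, Ghilardi and Jibladze \cite{BGJ} over $\wK$. Kudinov and Shapirovsky \cite{KS} obtain the FMP of $\wK$ and related logics by selection from maximal clusters of the canonical model. Lemma~\ref{select} is a selection of this familiar kind. Lemma~\ref{truth} shows that, provided whole clusters are kept, it already suffices for the full $\mu$-calculus.

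\end{document}
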